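\documentclass[twocolumn,twoside]{revtex4-2}
\usepackage{amsmath}
\begin{document}

\title{QCD-Induced Decay of Light Fermionic Dark Matter and Its Signals in Neutrino Experiments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We reexamine the right-handed operator through which a dark fermion $f$ could be seen in neutrino detectors via $\bar f p\rightarrow e^+n$. This operator has been considered viable because the decay $f\rightarrow e^+e^-\nu$ appeared to be suppressed by light fermion masses. We express the decay amplitude in terms of the $V-A$ current correlator of QCD and show that it contains a term with no such suppression, fixed by the pion decay constant. The width is $10^5$ times the larger of the two previous estimates. For $m_f=20$, $50$ and $80$ MeV, the limit on the new physics scale rises from the Super-Kamiokande values of $120$, $90$ and $80$ TeV to $350$, $880$ and $2000$ TeV. We also isolate a part of the amplitude which no dimension-six operator built from leptons, bosons and first-generation quarks can cancel. At $80$ MeV this part alone gives a limit of $130$ TeV.
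\end{abstract}

\maketitle

\section{Introduction}

Nothing that we know about dark matter (DM) requires it to be exactly stable. If it is a light fermion $f$ which carries no conserved charge of its own, it can be absorbed by ordinary matter, and its whole mass is then released in the detector. Kile and Soni \cite{KS,Kile} pointed out that the process
\begin{equation}
\bar f p\rightarrow e^+ n
\label{eq:proc}
\end{equation}
imitates inverse beta decay and can be sought in neutrino experiments. Among six operators of dimension six, they found one, ${\cal O}_{VR}$, for which $f$ seemed to live long enough. From the Super-Kamiokande relic supernova neutrino search \cite{SK} they obtained lower limits on its scale of $120$, $90$ and $80$ TeV for $m_f=20$, $50$ and $80$ MeV.

Charged-current absorption has since been studied for many targets \cite{Dror1,Dror2}. It has been constrained by EXO-200 \cite{EXO}, by radiochemical experiments \cite{Ishi}, and by SN1987A \cite{Bell}. The supernova limit extends to arbitrarily small masses, and is about $13$ TeV in the normalization used here.

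The interest of these searches depends on the rate of $f\rightarrow e^+e^-\nu$. References \cite{KS,Kile,Dror2} estimate this rate from a quark loop, proportional to $m_um_d$, and from a virtual pion, proportional to $m_em_f$. The most recent analysis \cite{Bell} adopts the estimate of \cite{Dror2}. Closest in spirit to the present work, Belfatto {\it et al.}\ \cite{Belfatto} observed that the coupling to pions removes the chirality suppression of weak loops, and they estimated $f\rightarrow\nu\gamma$ on this basis. Nonperturbative contributions to that radiative decay are also considered in \cite{Fuyuto}.

Here we calculate $f\rightarrow e^+e^-\nu$ to all orders in the strong interaction. The quark loop and the virtual pion are two small pieces of one current correlator, whose largest piece is a constant proportional to the square of the pion decay constant. This constant is well known in QCD \cite{Weinberg67,GL}. It is the term by which the quark condensate contributes to weak boson masses \cite{Weinberg79,Susskind,QS}. To our knowledge it has not been included in this decay. Once it is, the lifetime of $f$ constrains ${\cal O}_{VR}$ more strongly than the limits above, from $m_f=2$ MeV up to the pion threshold. We then use the momentum dependence of the correlator to derive a second limit, which survives cancellations among operators.

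The paper is arranged as follows. Section \ref{sec:ops} defines the operators. In Section \ref{sec:lim} we derive the amplitude, the width and the two limits. In Section \ref{sec:nus} we convert the lifetime into a maximum event rate for neutrino detectors. Section \ref{sec:dis} discusses the assumptions, and Section \ref{sec:con} concludes.

\section{Operator Basis}
\label{sec:ops}

We take $f$ to be a Dirac fermion, neutral under the Standard Model (SM) gauge group, which makes up all of the DM and has $2m_e<m_f<m_\pi$. In the notation of \cite{Kile}, the two operators which we need explicitly are
\begin{align}
{\cal O}_{VR}&=\bar e_R\gamma_\mu f\;\bar u_R\gamma^\mu d_R,\nonumber\\
{\cal O}_{\tilde V}&=\bar e_R\gamma^\mu f\;\phi^\dagger D_\mu\tilde\phi ,
\end{align}
with coefficients $C_{VR}/\Lambda^2$ and $C_{\tilde V}/\Lambda^2$. The other four operators of that basis are a dipole, two scalars and a tensor, each of which contains the lepton doublet in place of $e_R$. As in \cite{Kile}, we first keep only $C_{VR}$, and we quote limits on
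\begin{equation}
\bar\Lambda\equiv\Lambda/\sqrt{|C_{VR}|}.
\end{equation}
All other coefficients are restored in Section \ref{sec:tuned}.

Below the weak scale, the terms responsible for the decay are
\begin{align}
{\cal L}={}&\frac{C_{VR}}{\Lambda^2}\,\bar e\gamma_\mu P_Rf\,J_R^\mu\nonumber\\
&-2\sqrt2\,G_FV_{ud}\,\bar\nu\gamma_\mu P_Le\,J_L^{\mu\dagger}+{\rm h.c.},
\label{eq:lag}
\end{align}
where $J_{R,L}^\mu=(V^\mu\pm A^\mu)/2$, $V^\mu=\bar u\gamma^\mu d$ and $A^\mu=\bar u\gamma^\mu\gamma_5d$. We use $V_{ud}=0.974$ and $F=92.2$ MeV, where $\langle0|A^\mu|\pi(q)\rangle=i\sqrt2Fq^\mu$.

\section{Limits from Dark Matter Lifetime}
\label{sec:lim}

\subsection{${\cal O}_{VR}$: Amplitude}

Consider $f(p)\rightarrow e^-(p_-)\,e^+(p_+)\,\nu(k)$, and let $q=p_++k$ and $s=q^2$. At first order in each term of Eq.~(\ref{eq:lag}), the hadrons enter only through the vacuum correlator of $J_R$ with $J_L^\dagger$. Define
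\begin{equation}
\Pi_X^{\mu\nu}=i\int d^4x\,e^{iqx}\langle0|T\,X^\mu(x)X^{\nu\dagger}(0)|0\rangle
\end{equation}
for $X=V,A$. The mixed $VA$ correlator vanishes by parity, so the one we need is $(\Pi_V^{\mu\nu}-\Pi_A^{\mu\nu})/4$. We decompose it into functions free of kinematic singularities,
\begin{equation}
\Pi_V^{\mu\nu}-\Pi_A^{\mu\nu}=(q^\mu q^\nu-sg^{\mu\nu})\,\Pi(s)+g^{\mu\nu}P(s).
\label{eq:decomp}
\end{equation}

The function $\Pi$ falls at large $s$ and obeys an unsubtracted dispersion relation. Separating the pion,
\begin{equation}
\Pi(s)=\frac{2F^2}{s-m_\pi^2}+\bar\Pi(s),
\label{eq:Pi}
\end{equation}
where $\bar\Pi$ is analytic for $|s|<4m_\pi^2$. Its expansion is conventionally written
\begin{equation}
\bar\Pi(s)=-8L_{10}^{\rm eff}+16\,C_{87}^{\rm eff}\,s+\dots
\end{equation}
Hadronic $\tau$ decays give $L_{10}^{\rm eff}=-(6.48\pm0.05)\times10^{-3}$ \cite{GPR} and $C_{87}^{\rm eff}=(8.38\pm0.18)\times10^{-3}\mbox{ GeV}^{-2}$ \cite{Boito}.

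The function $P$ is fixed by the Ward identities. Contracting Eq.~(\ref{eq:decomp}) with $q_\mu q_\nu$ gives
\begin{equation}
sP(s)=\Psi(s)-\Psi(0),
\end{equation}
where $\Psi$ is the correlator of $\partial\cdot V$ minus that of $\partial\cdot A$. (The equal-time term is a constant, which is determined by the vanishing of the left side at $q=0$.) The pion contributes $-2F^2m_\pi^4/(m_\pi^2-s)$ to $\Psi$, and hence
\begin{equation}
P(s)=\frac{2F^2m_\pi^2}{s-m_\pi^2}+\bar P(s).
\label{eq:P}
\end{equation}
The two divergences are proportional to $m_d\mp m_u$, so the remainder $\bar P$ is explicitly of second order in the quark masses. It contains the logarithm found in \cite{KS,Kile}, whose size is
\begin{equation}
\frac{|\bar P|}{2F^2}\simeq\frac{3m_um_d}{4\pi^2F^2}\ln\frac{\Lambda^2}{1\mbox{ GeV}^2}\lesssim3\times10^{-3}.
\label{eq:Pbar}
\end{equation}
We neglect $\bar P$ from here on.

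Inserting Eqs.~(\ref{eq:Pi}) and (\ref{eq:P}) into Eq.~(\ref{eq:decomp}), the pole terms combine to $2F^2[q^\mu q^\nu/(s-m_\pi^2)-g^{\mu\nu}]$. The amplitude is therefore
\begin{align}
{\cal M}={}&\epsilon\,\frac{C_{VR}}{\Lambda^2}\,[\bar u_e\gamma_\mu P_Ru_f]\,[\bar u_\nu\gamma_\nu P_Lv_e]\nonumber\\
&\times\left[T(s)\left(g^{\mu\nu}-\frac{q^\mu q^\nu}{s}\right)+S(s)\frac{q^\mu q^\nu}{s}\right],
\label{eq:amp}
\end{align}
with
\begin{align}
\epsilon&=\sqrt2\,G_FV_{ud}F^2=1.37\times10^{-7},\\
T(s)&=1+\frac{s\bar\Pi(s)}{2F^2}=1+\frac{s}{M^2}+O(s^2),\label{eq:T}\\
S(s)&=1+\frac{s}{m_\pi^2-s},\label{eq:S}
\end{align}
where $M=F/\sqrt{-4L_{10}^{\rm eff}}=573$ MeV.

The virtual pion of \cite{KS,Kile,Dror2} is the second term of Eq.~(\ref{eq:S}). It is longitudinal, and so is suppressed by lepton masses. The term missing from those estimates is the $1$ in Eqs.~(\ref{eq:T}) and (\ref{eq:S}). It is not a matter of scheme. For massless quarks the currents are conserved and $S$ must vanish, whereas the pion term alone would give $S=-1$.

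The chiral Lagrangian \cite{GL} provides an independent check. Couple sources $R_\mu$ and $L_\mu$ to $J_R^\mu$ and $J_L^\mu$, and set the pion field to zero in $(F^2/4){\rm Tr}\,D_\mu U^\dagger D^\mu U$. What remains is $(F^2/2)|R_\mu-L_\mu|^2$. Reading $R_\mu$ and $L_\mu$ from Eq.~(\ref{eq:lag}), the cross term is
\begin{equation}
\epsilon\,\frac{C_{VR}}{\Lambda^2}\,(\bar e\gamma^\mu P_Rf)(\bar\nu\gamma_\mu P_Le)+{\rm h.c.},
\label{eq:contact}
\end{equation}
in agreement with Eq.~(\ref{eq:amp}) at $T=S=1$.

\subsection{${\cal O}_{VR}$: Width}

Squaring the $e^+\nu$ current and integrating over the two-body phase space of that pair gives
\begin{equation}
\frac{s(1-r)^2}{8\pi}\left[\frac{2+r}{3}\left(\frac{q^\mu q^\nu}{s}-g^{\mu\nu}\right)+r\,\frac{q^\mu q^\nu}{s}\right],
\end{equation}
where $r=m_e^2/s$. The symmetric part of the spin-averaged $f$--$e^-$ tensor is $p^\mu p_-^\nu+p^\nu p_-^\mu-g^{\mu\nu}p\cdot p_-$. We contract the two through Eq.~(\ref{eq:amp}) and set $x=s/m_f^2$ and $y=m_e^2/m_f^2$. The result is
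\begin{equation}
\Gamma=\Gamma_0I,\qquad\Gamma_0=\frac{\epsilon^2m_f^5}{1536\pi^3\bar\Lambda^4},
\label{eq:width}
\end{equation}
\begin{align}
I={}&\int_y^{(1-\sqrt y)^2}\!dx\;\lambda^{1/2}\left(1-\frac yx\right)^2\nonumber\\
&\times\Big\{\Big(2+\frac yx\Big)\big[(1-y)^2+x(1+y)-2x^2\big]|T|^2\nonumber\\
&\qquad+\frac{3y}{x}\big[(1-y)^2-x(1+y)\big]|S|^2\Big\},
\label{eq:I}
\end{align}
with $\lambda=(1-x-y)^2-4xy$. If we set $T=0$ and $S=s/(m_\pi^2-s)$ and keep the leading power of $y$, we recover the differential width of \cite{Kile} exactly, with $f_\pi=\sqrt2F$.

For $T=S=1$, Eq.~(\ref{eq:I}) is the usual three-body function
\begin{align}
I={}&(1-14y-2y^2-12y^3)\,\beta\nonumber\\
&+24y^2(1-y^2)\ln\frac{1+\beta}{1-\beta},
\end{align}
where $\beta=\sqrt{1-4y}$. The slope of $T$ adds $0.6\,m_f^2/M^2$, which is below $2\%$ for $m_f\le100$ MeV. Numerically,
\begin{equation}
\tau=\frac{5.3\times10^{22}\mbox{ s}}{I}\left(\frac{20\mbox{ MeV}}{m_f}\right)^5\left(\frac{\bar\Lambda}{100\mbox{ TeV}}\right)^4 .
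\label{eq:tau}
\end{equation}
By Eq.~(\ref{eq:Pbar}), the width is about $10^5$ times the quark-loop estimate. For $m_e\ll m_f\ll m_\pi$ it exceeds the virtual-pion estimate by $4m_\pi^4/(m_e^2m_f^2)$, which is $1.5\times10^7$ at $20$ MeV.

We also need the spectra. For $m_e=0$ the $q^\mu q^\nu$ terms drop out, and a Fierz transformation gives $|{\cal M}|^2\propto|T|^2(p\cdot k)(p_+\cdot p_-)$. In terms of $x=1-2E_-/m_f$ and $z=1-2E_+/m_f$,
\begin{equation}
\frac{d\Gamma}{dx\,dz}=12\,\Gamma_0\,(x+z)(1-x-z)\,|T(xm_f^2)|^2,
\label{eq:dalitz}
\end{equation}
for $x,z\ge0$ and $x+z\le1$. For $T=1$, each charged lepton has the spectrum $2b^2(3-2b)\,db$, where $b=2E/m_f$. The pair carries $70\%$ of the energy on average, and more when $m_e$ is kept.

\subsection{${\cal O}_{VR}$: Limits}

A lower limit $\tau_{\rm min}$ on the lifetime now implies
\begin{equation}
\bar\Lambda>371\mbox{ TeV}\left(\frac{m_f}{20\mbox{ MeV}}\right)^{5/4}\left(\frac{I\,\tau_{\rm min}}{10^{25}\mbox{ s}}\right)^{1/4}.
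\label{eq:master}
\end{equation}
We use two independent inputs.

The first is the Galactic 511 keV line. To allow a direct comparison we take the same approximate limit \cite{PP} as was used in \cite{Kile},
\begin{equation}
\tau_{\rm min}=5\times10^{17}\mbox{ yr}\times\frac{10\mbox{ MeV}}{m_f}.
\label{eq:511}
\end{equation}
This gives $\bar\Lambda\gtrsim350\mbox{ TeV}\,(m_f/20\mbox{ MeV})\,I^{1/4}$. The decay limits of $20$, $50$ and $80$ TeV in \cite{Kile} thus become $350$, $880$ and $1400$ TeV with no change of data.

The second is the cosmic microwave background (CMB), which does not depend on the Galactic halo or on positron propagation. Slatyer and Wu \cite{SW} derive from Planck data a $95\%$ C.L.\ limit $\tau_2(E)$ on decays to an $e^+e^-$ pair of energy $E$ each. They also show that, to about $10\%$, the CMB responds to a single linear functional of the injected spectrum. The limit for our decay is then
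\begin{equation}
\int d\Gamma\,\sum_\pm\frac{E_\pm}{m_f}\,\tau_2(E_\pm)<1 .
\label{eq:cmb}
\end{equation}
(A related recasting for sterile neutrinos appears in \cite{Fujisawa}.) Their limit is $1.8\times10^{24}$ s at a kinetic energy of $1$ MeV. The sensitivity peaks near $30$ MeV and is still above $2\times10^{25}$ s at $100$ MeV. We replace their curve by a coarse lower envelope: $\tau_2=10^{24}$ s for kinetic energies below $30$ MeV, and $\tau_2=2\times10^{25}$ s from $30$ to $100$ MeV.

With $b_0=61\mbox{ MeV}/m_f$, Eq.~(\ref{eq:cmb}) becomes
\begin{align}
\tau_{\rm min}&=(0.7+19\,g)\times10^{24}\mbox{ s},\nonumber\\
g&=\int_{b_0}^1db\,2b^3(3-2b)=\frac7{10}-\frac32b_0^4+\frac45b_0^5,
\label{eq:g}
\end{align}
and $g=0$ if $b_0>1$. At $80$ and $100$ MeV, $\tau_{\rm min}=8.3\times10^{24}$ s and $1.1\times10^{25}$ s.

\begin{table}[t]
\caption{Lower limits on $\bar\Lambda$ in TeV. The earlier limits are from SN1987A \cite{Bell} for $m_f\le10$ MeV and from Super-K \cite{KS,Kile} above. $N_{\rm max}$ is the largest number of $\bar fp\rightarrow e^+n$ events in $10^{35}$ proton-years allowed by the stronger of the two new limits.}
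\label{tab}
\begin{ruledtabular}
\begin{tabular}{rcrrrl}
$m_f$ (MeV)&$I$&Earlier&511 keV&CMB&$N_{\rm max}$\\
\hline
2&0.33&13&26&8&450\\
5&0.85&13&84&32&70\\
10&0.96&13&170&80&11\\
20&0.99&120&350&190&1.5\\
50&1.00&90&880&600&0.10\\
80&1.01&80&1400&2000&0.006\\
100&1.02&--&1800&2900&0.002
\end{tabular}
\end{ruledtabular}
\end{table}

The results are shown in Table \ref{tab}. To include the supernova limit we have converted $\Lambda_{\rm eff}=17.8$ TeV \cite{Bell} using $\bar\Lambda=\Lambda_{\rm eff}/\sqrt2$, ignoring the sign of the vector--axial interference. Taking the stronger input at each mass, we obtain
\begin{align}
\frac{|C_{VR}|^2}{\Lambda^4}&\lesssim\frac1{(350\mbox{ TeV})^4}&&(m_f=20\mbox{ MeV})\nonumber\\
&\lesssim\frac1{(880\mbox{ TeV})^4}&&(m_f=50\mbox{ MeV})\label{eq:results}\\
&\lesssim\frac1{(2000\mbox{ TeV})^4}&&(m_f=80\mbox{ MeV}).\nonumber
\end{align}
In terms of the absorption cross-section, these improve on the Super-K limits by factors of $70$, $9\times10^3$ and $4\times10^5$. The CMB input alone also improves on the earlier limits at every tabulated mass from $5$ to $80$ MeV. Above $m_\mu+m_e$ the channel $e^-\mu^+\nu_\mu$ opens, which can only strengthen the limits.

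\subsection{${\cal O}_{VR}$ Together with Other Operators}
\label{sec:tuned}

Through $W$ exchange, ${\cal O}_{\tilde V}$ generates the same four-lepton operator as in Eq.~(\ref{eq:contact}). Its effect is to replace
\begin{equation}
T\rightarrow T+c,\quad S\rightarrow S+c,\qquad|c|=\frac{|C_{\tilde V}|}{\epsilon\,|C_{VR}|}.
\end{equation}
The limits in Eq.~(\ref{eq:results}) are then multiplied by $|1+c|^{1/2}$, as long as the constant term dominates. To relax them to the Super-K values one needs $|1+c|\lesssim0.12$ at $20$ MeV and $|1+c|\lesssim0.01$ at $50$ MeV. A ratio of short-distance coefficients would have to match the QCD quantity $\epsilon$ to this accuracy. We now show that even an arbitrary tuning cannot remove the decay.

We work at $m_e=0$, where the SM conserves the number of right-handed electrons. The final state in Eq.~(\ref{eq:amp}) consists of a neutrino, a right-handed electron, and the antiparticle of a left-handed electron. It has $e_R$ number $+1$, and so can be reached only by an operator which contains $\bar e_R$. In the complete list of gauge-invariant operators of dimension six or less which are linear in $f$ \cite{dA,LM}, and with first-generation quarks, only ${\cal O}_{VR}$ and ${\cal O}_{\tilde V}$ contain $f$ together with $\bar e_R$. The Yukawa, dipole, scalar and tensor operators contain no $e_R$, and the four-lepton operator $(\bar Lf)(\bar Le_R)$ carries the opposite $e_R$ number. All of these lead to orthogonal final states, and can only add to the rate.

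It remains to minimize over the complex number $c$. Let $h(x,z)\ge0$ be the weight with which an observation counts a decay, and define
\begin{equation}
\mu_n=12\int dx\,dz\,(x+z)(1-x-z)\,h\,x^n .
\end{equation}
We have $T+c=\delta+\kappa x$, with $\delta=1+c$ and $\kappa=m_f^2/M^2$. Equation (\ref{eq:dalitz}) then gives
\begin{align}
\int d\Gamma\,h&\ge\Gamma_0\left[\mu_0\Big|\delta+\kappa\frac{\mu_1}{\mu_0}\Big|^2+\kappa^2\Big(\mu_2-\frac{\mu_1^2}{\mu_0}\Big)\right]\nonumber\\
&\ge\Gamma_0\,\frac{m_f^4}{M^4}\,D,\qquad D\equiv\mu_2-\frac{\mu_1^2}{\mu_0}.
\label{eq:var}
\end{align}

For the total width, $h=1$ and the integral over $z$ gives the weight $2(1-x)^2(1+2x)$. Thus $(\mu_0,\mu_1,\mu_2)=(1,3/10,2/15)$, and
\begin{equation}
\Gamma(f\rightarrow e^+e^-\nu)\ge\frac{13}{300}\,\frac{m_f^4}{M^4}\,\frac{\epsilon^2m_f^5}{1536\pi^3\bar\Lambda^4}
\label{eq:floor}
\end{equation}
for every choice of the other coefficients. With Eq.~(\ref{eq:511}), this gives $\bar\Lambda\gtrsim35$, $89$ and $140$ TeV for $m_f=50$, $80$ and $100$ MeV.

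For the CMB we keep only the upper step of the envelope. We take $h=\sum_\pm(b_\pm/2)\,\theta(b_\pm-b_0)$, with $b_-=1-x$ and $b_+=1-z$, so that the constraint is $\int d\Gamma\,h<(2\times10^{25}\mbox{ s})^{-1}$. Carrying out one integration in each term,
\begin{align}
\mu_n={}&\int_0^{1-b_0}\!dx\,x^n(1-x)^3(1+2x)\nonumber\\
&+\frac12\int_{b_0}^1db\;b\,w_n(b),
\end{align}
where $w_0=6b^2-4b^3$, $w_1=2b^3-b^4$ and $w_2=b^4-\frac25b^5$. At $80$ MeV the moments are $(0.399,0.1035,0.0460)$ and $D=0.0192$. At $100$ MeV they are $(0.560,0.1508,0.0625)$ and $D=0.0218$. Equation (\ref{eq:var}) then yields
\begin{align}
\frac{|C_{VR}|^2}{\Lambda^4}&\lesssim\frac1{(130\mbox{ TeV})^4}&&(m_f=80\mbox{ MeV})\nonumber\\
&\lesssim\frac1{(220\mbox{ TeV})^4}&&(m_f=100\mbox{ MeV}),
\label{eq:tuned}
\end{align}
whatever the values of the other coefficients. At $80$ MeV this is seven times stronger in cross-section than the Super-K limit.

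The neglected terms are small at these masses. The $C_{87}^{\rm eff}$ term raises the right side of Eq.~(\ref{eq:floor}) by less than $4\%$. A nonzero $m_e$ lets the other operators feed this helicity state, but with amplitudes smaller by about $m_e/m_f$ than those of their own final states. If $a$ is our amplitude, $a'$ theirs, and $\eta$ this ratio, then $|a+\eta a'|^2+|a'|^2\ge|a|^2/(1+|\eta|^2)$, so the minimum is barely changed. Finally, a dimension-eight operator at the scale $\Lambda$ contributes at order $s/\Lambda^2$, far below $\epsilon s/M^2=s/(1.5\mbox{ TeV})^2$.

\section{Signals in Neutrino Experiments}
\label{sec:nus}

We now ask how many absorption events the lifetime allows. To leading order in the nucleon recoil, the cross-section for Eq.~(\ref{eq:proc}) is \cite{Kile}
\begin{equation}
\sigma v=\frac{(1+3g_A^2)\,E_ep_e}{16\pi\bar\Lambda^4},
\end{equation}
where $g_A=1.27$ and we have kept the threshold, $E_e=m_f-1.29$ MeV. The rate is largest if the local density $\rho$ consists entirely of $\bar f$, in which case it is $R=\rho\,\sigma v/m_f$ per free proton. Eliminating $\bar\Lambda$ with Eq.~(\ref{eq:width}), we find
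\begin{equation}
R\,\tau=\frac{96\pi^2(1+3g_A^2)\,\rho\,E_ep_e}{\epsilon^2\,m_f^6\,I}.
\label{eq:Rtau}
\end{equation}
The new physics scale has dropped out. For $\rho=0.3\mbox{ GeV}/\mbox{cm}^3$, the number of events in $10^{35}$ proton-years at full efficiency is
\begin{equation}
N=1.35\left(\frac{20\mbox{ MeV}}{m_f}\right)^4\frac{E_ep_e}{m_f^2I}\,\frac{10^{25}\mbox{ s}}{\tau}.
\end{equation}
The maximum values are listed in Table \ref{tab}.

The Super-K fiducial volume contains $1.5\times10^{33}$ free protons. For $m_f\ge20$ MeV, thirty years of running therefore give less than one event, and no reanalysis of this channel with newer Super-K data can overtake Eq.~(\ref{eq:results}). The exposure used in the table corresponds to about eight years of Hyper-Kamiokande \cite{HK}, which would collect at most $0.1$ events for $m_f\ge50$ MeV. Absent a cancellation, the remaining opportunity in this channel lies below about $20$ MeV, and requires a very large detector with a low threshold.

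\section{Discussion}
\label{sec:dis}

The hadronic inputs to the width are known at the percent level. We have not computed electromagnetic corrections. We expect them to change the amplitude by a few percent, and the slope of $T$ by about $(\alpha/\pi)M^2/m_\pi^2\simeq4\%$. The main uncertainty is in $\tau_{\rm min}$, which enters only as a fourth root. Analyses of Voyager and INTEGRAL data with detailed propagation models report stronger limits on two-body decays than the inputs used here \cite{Voyager,DBS}. We have not recast them. Each factor of ten in $\tau_{\rm min}$ raises our limits by $1.8$. For any common choice of $\tau_{\rm min}$, Eq.~(\ref{eq:master}) is about $17$ times stronger than the quark-loop limit.

If $f$ is Majorana, the conjugate channel doubles the width and the limits on $\bar\Lambda$ rise by $2^{1/4}$. If $f$ is a long-lived fraction of the DM, the decay signal and the absorption rate are reduced by the same factor, and $N_{\rm max}$ is unchanged.

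The $F^2$ term comes from the axial current alone. It is therefore also present, with the opposite sign, for the left-handed quark current adopted in \cite{Bell}, and should be included in the decay constraints on that interaction. Equation (\ref{eq:floor}) does not carry over to that case, because the left-left correlator needs a subtraction at order $s$.

Our results have three limitations. They say nothing about $m_f<2m_e$. At $20$ and $50$ MeV, a deliberate cancellation with $C_{\tilde V}$ would leave the Super-K limit as the strongest one. Lastly, Eq.~(\ref{eq:floor}) assumes first-generation quarks, as does the basis of \cite{Kile}; copies of ${\cal O}_{VR}$ with other flavors would permit a second, independent tuning against the slope of $T$.

\section{Conclusions}
\label{sec:con}

We have calculated the decay $f\rightarrow e^+e^-\nu$ induced by ${\cal O}_{VR}$, the one operator previously found able to give an observable rate for $\bar fp\rightarrow e^+n$. Spontaneous chiral symmetry breaking connects its right-handed quark current to the weak current with strength $\sqrt2G_FV_{ud}F^2$, and light fermion masses do not protect the lifetime.

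Two consequences follow. First, the scale of this operator must exceed $350$ TeV to $2$ PeV for $m_f$ between $20$ and $80$ MeV, which lowers the allowed absorption rate by roughly two to five orders of magnitude. Second, the measured slope of the $V-A$ correlator sets a minimum width which the other operators cannot cancel, and at $80$ MeV this minimum is already more restrictive than the direct search.

\end{document}
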